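\documentclass[twoside, centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\inte}{int}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bun}{\mathrm{Bun}}
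\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\BCob}{B\mathrm{Cob}}
\newcommand{\BCobSp}{\mathbf{BCob}}

\begin{document}

\title[A Mayer--Vietoris proof of the topological index theorem]{A Mayer--Vietoris proof of the index theorem\\ for topological manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raptis and Steimle showed that the parametrized $A$-theory characteristic, extended to the cobordism category of topological manifolds with boundary, has a unique lift along the assembly map. Their argument rests on an excision property of this category, which they extract from the work of Gomez-Lopez and Kupers. We prove excision directly, in every dimension, and so obtain a short proof of the theorem. The proof follows the pattern of Quillen's Theorem~B, whose hypothesis is verified by erasing a cobordism one chart at a time. It uses no $h$-principle, no scanning, and no delooping by spaces of manifolds.
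\end{abstract}

\maketitle

\section{Introduction}

In \cite{DWW}, Dwyer, Weiss, and Williams proved that the parametrized $A$-theory characteristic of a bundle of compact topological manifolds lifts along the fiberwise assembly map. Raptis and Steimle \cite[Theorem 3.6]{RS20} strengthened this result. They regard the characteristic as a bivariant transformation $\tau$ from the topological cobordism category to $A$-theory, and they show that, after coassembly, $\tau$ itself has a unique lift.

The lift is a formal consequence of one geometric fact: the spectrum $\BCobSp(\xi)$ of the cobordism category is \emph{excisive} in the $\RR^d$-bundle $\xi$ which specifies the tangential structure. In \cite{RS20} this fact is deduced from a substantial part of the work of Gomez-Lopez and Kupers \cite{GLK}. One compares the classifying space with a space of non-compact manifolds, deloops that space by proving microflexibility and applying Gromov's $h$-principle, shows that the resulting spectrum commutes with geometric realizations in $\xi$, and passes to manifolds with boundary by a cofiber sequence.

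In this paper we replace all of these steps by a direct proof of the Mayer--Vietoris property. Let $U$ be an open subset of the base $X$ of $\xi$ which meets every path component. Quillen's Theorem~B suggests that the homotopy fiber of $\BCob(\xi|_U)\to\BCob(\xi)$ is a space of cobordisms which start at a fixed object and end in $U$. We make two observations about this space. First, a cobordism can be shrunk, so that only its germ along the incoming end and the preimage of $X\setminus U$ matters (Proposition~\ref{germs}). Second, a piece of a cobordism which lies in a chart can be moved into $U$, where the germs do not see it. As new boundary is allowed, the piece can then be deleted, and repeating this verifies the hypothesis of Theorem~B (Proposition~\ref{erasing}). Hence the homotopy fiber depends only on a neighborhood of $X\setminus U$. This gives excision (Theorem~\ref{excision}), and with it the theorem of Raptis and Steimle for all $d\geq0$, including uniqueness (Theorem~\ref{main}). From the theory of topological manifolds we need only collars, transversality in codimension one, and product charts for submersions. The argument does not determine the homotopy type of the cobordism category, which is the main result of \cite{GLK}.

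The reduction of the index theorem to excision is due to \cite{RS17, RS20}; we repeat its short proof. Our proof of excision is modeled on Theorem~B \cite{Q}, in the semi-simplicial form of \cite{ERW}, and on the quasifibration arguments of Dold--Thom \cite{DT} and McDuff \cite{Mc}. For $d=0$ our space of germs is a relative configuration space of the kind used by McDuff. The closest precedent for cobordism categories is the work of Steimle \cite{St}, continued by Steinebrunner \cite{Sb}, which produces other fiber sequences by categorical arguments without computing their terms. Families given by submersions, and the set-theoretic device which rigidifies them, are borrowed from \cite{MW}. Germs of manifolds with cuts are used in \cite{GP}, where a locality theorem is proved for fully extended smooth bordism categories.

\section{Bivariant Theories and Assembly}

\subsection{Preliminaries}
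We use the language of \cite{RS17, RS20}. Fix $d\geq 0$ and consider triples $\theta=(B,p\colon X\to B,\xi)$, where $B$ has the homotopy type of a CW complex, $p$ is a fibration, and $\xi$ is a numerable topological $\RR^d$-bundle over $X$. A \emph{bivariant theory} $\cC$ assigns a spectrum to each $\theta$, contravariantly for pullback along maps $B'\to B$ and covariantly for bundle maps over $B$. Its \emph{covariant part} $\overline\cC$ is its restriction to the category $\Bun$ of triples with $B=*$. A functor on $\Bun$ is \emph{homotopy invariant} if it sends bundle maps covering weak equivalences to weak equivalences. We write $[-,-]$ for morphisms in the homotopy category of bivariant theories, or of functors on $\Bun$.

A homotopy invariant functor $F$ from $\Bun$ to spectra determines a functor $F^\%$ on $\Bun$ and a bivariant theory $F^\&$:
\[
F^\%(\xi)=\hocolim_{\sigma\colon\Delta^n\to X}F(\sigma^*\xi),
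\qquad
F^\&(\theta)=\holim_{\sigma\colon\Delta^n\to B}F(\xi|_{\sigma^*X}).
\]
The functor $F^\%$ preserves homotopy colimits, and the \emph{assembly map} $\alpha_F\colon F^\%\to F$ is a weak equivalence when $X$ is contractible \cite{WW}. Thus $F$ is \emph{excisive}, meaning that it preserves homotopy colimits, exactly when $\alpha_F$ is a weak equivalence.

Dually, there is a natural \emph{coassembly map} $\nabla_\cC\colon\cC\to\cC^\&:=(\overline\cC)^\&$ \cite[Subsection 4.2]{RS17}. On covariant parts it is the canonical weak equivalence $F\to\overline{F^\&}$ for $F=\overline\cC$, and it is a weak equivalence whenever $\cC$ has the form $F^\&$. Its construction requires that $\overline\cC$ be homotopy invariant and that pullback along the maps $\Delta^n\to *$ induce weak equivalences on $\cC$. We assume these two properties of all bivariant theories.

\subsection{Two formal reductions}
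The first reduction is the argument of \cite[Theorem 2.10]{RS20}.

\begin{proposition}\label{formal}
Let $\cC$ be a bivariant theory with excisive covariant part, and let $F$ be a homotopy invariant functor on $\Bun$. Then the following map is bijective:
\[
[\cC^\&,(F^\%)^\&]\longrightarrow[\cC,F^\&],\qquad t\mapsto\alpha_F^\&\circ t\circ\nabla_\cC.
\]
\end{proposition}

\begin{proof}
If $\nabla_\cD$ is a weak equivalence, then restriction $[\cC',\cD]\to[\overline{\cC'},\overline\cD]$ is bijective for every $\cC'$: by naturality, $u\mapsto\nabla_\cD^{-1}u^\&\nabla_{\cC'}$ is an inverse. This identifies our map with $\alpha_F\circ-\colon[H,F^\%]\to[H,F]$, where $H=\overline\cC$. A preimage of $u\colon H\to F$ is $u^\%\alpha_H^{-1}$. Any preimage $v$ satisfies $v=\alpha_{F^\%}v^\%\alpha_H^{-1}$ and $(\alpha_F)^\%v^\%=u^\%$. Since $(\alpha_F)^\%$ is a weak equivalence, $v$ is determined by $u$.
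\end{proof}

When $\xi$ is understood and $U\subset X$, we abbreviate $F(\xi|_U)$ to $F(U)$.

\begin{proposition}\label{criterion}
A homotopy invariant functor $F$ is excisive if the following hold for every bundle over a CW complex $X$.
\begin{itemize}
\item[(a)] If $X$ is finite and discrete, then $\bigvee_{x\in X}F(x)\to F(X)$ is a weak equivalence.
\item[(b)] The group $\pi_*F(X)$ is the colimit of the $\pi_*F(X')$ over the finite subcomplexes $X'\subset X$.
\item[(c)] If $X=U\cup V$ is an open cover and $U$ meets every path component of $V$, then
\[
\hofib\big(F(U\cap V)\to F(V)\big)\longrightarrow\hofib\big(F(U)\to F(X)\big)
\]
is a weak equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
The functor $F^\%$ has the same three properties. By CW approximation and (b), it suffices to show that $\alpha_F$ is a weak equivalence for finite $X$. We use induction on the dimension $k$ and on the number of $k$-cells, starting from (a). If $k\geq1$, let $V$ be an open $k$-cell and let $U$ be the complement of its center. Then $U\simeq X\setminus V$ and $U\cap V\simeq S^{k-1}\neq\varnothing$, so (c) gives the inductive step.
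\end{proof}

\section{Excision and the Index Theorem}

\subsection{Manifolds with cuts}
Let $\xi$ be a bundle over $X$, and let $\Cob(\xi)$ be the simplicial non-unital cobordism category of \cite[Subsection 3.1]{RS20}. An $n$-simplex of $N_p\Cob(\xi)$ consists of real numbers $a_0<\dots<a_p$, a string of $p$ composable bundles of compact $d$-dimensional cobordisms over $\Delta^n$, and a map from the vertical tangent microbundle to $\xi$. The string is embedded fiberwise in $[a_0,a_p]\times\RR_+\times\RR^\infty$, with its objects at the heights $a_i$. Objects may have boundary, and cobordisms may have \emph{free boundary}, which is where the $\RR_+$-coordinate vanishes. All data are cylindrical near the heights $a_i$ and near the free boundary.

The classifying space is denoted by $\BCob(\xi)$. The spectrum $\BCobSp(\xi)$ is defined by the group-like special $\Gamma$-space $n_+\mapsto\BCob(\coprod_n\xi)$. So it is connective, and
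\begin{equation}\label{segal}
\Omega^\infty\BCobSp(\xi)\simeq\BCob(\xi),\qquad
\textstyle\bigvee_n\BCobSp(\xi)\xrightarrow{\ \simeq\ }\BCobSp(\coprod_n\xi).
\end{equation}
Using bundles over $B\times\Delta^n$ extends $\BCobSp$ to all triples $\theta$.

From now on $P$ denotes a simplex, and manifolds may have boundary. A $d$-dimensional \emph{submersion} $W\to P$ is a separable metrizable space which is locally isomorphic, over $P$, to open subsets of $P\times D^d$. We use the following classical results.

\begin{itemize}
\item[(T)] \emph{Every compact subset $K$ of a $d$-manifold $Y$ has a compact neighborhood $D$ whose frontier $Q$ is a $(d-1)$-manifold with a bicollar. That is, the inclusion of $Q$ extends to an open embedding $Q\times\RR\to Y$ under which $D$ has preimage $Q\times(-\infty,0]$.}
\item[(P)] \emph{Let $W\to P$ be a submersion and $K$ a compact subset of a fiber $W_t$. There is a product chart around $K$, that is, an open embedding $P'\times O\to W|_{P'}$ over a neighborhood $P'$ of $t$ which extends the inclusion of an open neighborhood $O\subset W_t$ of $K$. It can be chosen to agree, near a compact set $K'\subset K$, with a given product chart around $K'$.}
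\end{itemize}

For (T), take a function which is $-1$ on $K$ and $1$ outside a compact set, approximate it by a function $f$ transverse to $0$ (first on $\partial Y$, then relative to a collar), and put $D=\{f\leq0\}$. Transversality is \cite[Essay III, Theorem 1.1]{KS}, with the dimension restrictions removed in \cite{Qu} and \cite[Chapter 9]{FQ}. Statement (P) is Siebenmann's union lemma, a form of isotopy extension; see \cite[Section 6]{Si} and \cite[Essay II, Section 1]{KS}.

We want to cut cobordisms along hypersurfaces other than level sets, so we first discard the embeddings. Fix a set $\cL\supset\RR\times\RR_+\times\RR^\infty$ of cardinality greater than that of $\RR$.

\begin{definition}
A \emph{family} over $P$ is a $d$-dimensional submersion $W\to P$ with:
\begin{itemize}
\item[(i)] a \emph{structure}, that is, a map $\ell\colon W\to X$ which is covered, on the fiberwise interior of $W$, by a map from the vertical tangent microbundle to $\xi$;
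\item[(ii)] a \emph{labeling}, that is, a function $W\to\cL$ which is injective on each fiber. No continuity is required.
\end{itemize}
We identify isomorphic families; the labels make the isomorphism unique.

A \emph{cut} is a cover of $W$ by two closed sets $W_{\leq M}$ and $W_{\geq M}$ whose intersection $M$ is a compact $(d-1)$-dimensional submersion over $P$. It comes with the germ of a fiberwise bicollar $M\times\RR\to W$, whose negative and positive halves lie in $W_{\leq M}$ and $W_{\geq M}$ respectively, and with a real number, its \emph{level}. We write $M<M'$ if the levels increase and $W_{\leq M}\cap W_{\geq M'}=\varnothing$, and we put $W_{[M,M']}=W_{\geq M}\cap W_{\leq M'}$.

A \emph{$p$-chain} is a family with cuts $M_0<\dots<M_p$ such that $W_{[M_0,M_p]}$ is compact, considered as a germ along this compact set. The $p$-chains over the standard simplices form a simplicial set $\cN_p(X)$. Forgetting cuts makes $\cN_\bullet(X)$ a semi-simplicial space.
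\end{definition}

Labels serve only to remove automorphisms. When families are glued, their labels can be kept apart by composing with suitable injections $\cL\to\cL$. The choices do not matter: if two simplicial maps differ only in the labels they assign, we obtain a homotopy by using the first labels over $0\in\Delta^1$ and the second over $(0,1]$.

We will also need to \emph{damp} deformations of structures. Let $\ell_u$, $u\in[0,1]$, be a deformation of the structure of $W$ on an open subset, and let $\rho\colon W\to[0,1]$ have support in that subset. Using $\ell_{u\rho(w)}$ at the point $w$ and on the microbundle fiber over $w$ gives a deformation on all of $W$. It equals $\ell_u$ where $\rho=1$ and is stationary where $\rho=0$.

\begin{proposition}\label{model}
Extending cobordisms cylindrically past their ends, and regarding embeddings as labelings, defines weak equivalences $N_p\Cob(\xi)\to\cN_p(X)$. Hence $\BCob(\xi)\simeq\|\cN_\bullet(X)\|$ naturally in $\xi$. These functors are homotopy invariant.
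\end{proposition}

\begin{proof}
Apply (P) to the cuts of a chain, and then to $W$, keeping the resulting charts on the bicollars. This shows that, apart from structure and labels, a chain is locally the product of its base with a germ $Y$ of a manifold with cuts. Over a simplex it is then globally a product. Hence
\begin{equation}\label{borel}
\cN_p(X)=\coprod_{[Y]}\big(\Lab(Y)\times\Str(Y)\big)/\Aut(Y),
\end{equation}
where the three simplicial sets consist of the labelings, structures, and automorphisms of $\Delta^\bullet\times Y$. The action is free and $\Lab(Y)$ is contractible. By the covering homotopy theorem $\Str(Y)\to\map(Y,X)$ is a Kan fibration, and a bundle map induces a pullback square of these fibrations. This proves homotopy invariance of $\cN_p$.

The subcomplex $N_p\Cob(\xi)$ corresponds to the invariant subcomplexes $R(Y)\subset\Lab(Y)\times\Str(Y)$ of cylindrical embeddings with cylindrical structures. It remains to check that $R(Y)\to\Str(Y)$ is a weak equivalence, which is the usual argument with collars.

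An embedding determines a germ of a collar $c$ of $\partial Y$ which is a product near the cuts. Let $R'(Y)$ consist of the pairs $(c,\ell)$ of such a collar and a structure which is cylindrical for it and for the cuts. Then $R(Y)\to R'(Y)$ is a trivial Kan fibration. Indeed, apart from injectivity the conditions on an embedding inducing $c$ are convex, so its coordinates extend from $\partial\Delta^n$ to $\Delta^n$; injectivity over the interior is then arranged with unused coordinates of $\RR^\infty$.

Fix one such collar $c_0$ \cite[Essay I, Appendix A]{KS}. Attach an external collar of length $u\in[0,1]$ to $Y$, extend $c$ and $\ell$ cylindrically over it, and slide the result back onto $Y$ along $c_0$. This deforms $R'(Y)$ into the subcomplex $R''(Y)$ where $c=c_0$, and it preserves that subcomplex. Similarly, we deform $\Str(Y)$ into $R''(Y)$, preserving the latter, by precomposing on $c_0$ and on the bicollars with the microbundle maps
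\[
\big((y,s),(y',s')\big)\mapsto\big((y,\varphi_u(s)),(y',\varphi_u(s)+s'-s)\big).
\]
Here $\varphi_u$ is a homotopy, supported near $0$, from the identity to a function which is constant near $0$. On $c_0$ we take $\varphi_u(s)=\max(s,u\delta)$ for a small $\delta>0$, and on the bicollars we take $\varphi_u(s)$ between $0$ and $s$. So $R''(Y)\to R'(Y)$ and $R''(Y)\to\Str(Y)$ are weak equivalences, and the claim follows.
\end{proof}

\subsection{Spaces of germs}
Let $U\subset X$ be open and put $Z=X\setminus U$. Let $E_{p,q}\subset\cN_{p+q+1}(X)$ consist of the chains with $\ell(W_{[M_{p+1},M_{p+q+1}]})\subset U$. Keeping the first $p+1$ or the last $q+1$ cuts gives maps
\[
\cN_p(X)\longleftarrow E_{p,q}\longrightarrow\cN_q(U).
\]
For a vertex $x$ of $\cN_p(X)$, let $T_q(x)$ be the fiber of the left-hand map over $x$.

\begin{proposition}\label{resolution}
The map $E_{p,q}\to\cN_p(X)$ is a Kan fibration, and the map $\|E_{\bullet,\bullet}\|\to\|\cN_\bullet(U)\|$ is a weak equivalence.
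\end{proposition}

\begin{proof}
Suppose that we are given a map $y$ from a horn $\Lambda\subset\Delta^n$ to $E_{p,q}$, and an extension $x$ of its initial $p$-chain over $\Delta^n$. By \eqref{borel}, the underlying manifolds form product bundles. Identify $(\Delta^n,\Lambda)$ with $(\Lambda\times[0,1],\Lambda\times0)$, and the last cut $M$ of $x$ with $M|_\Lambda\times[0,1]$. Glue $y_{\geq M}\times[0,1]$ to $x_{\leq M}$ along $M$. On a thin bicollar of $M$, the chain $x$ provides a deformation of the structure of $y$. Damping extends it to $y_{\geq M}$ so that it is stationary near and beyond the next cut. After labeling the new points, we have the required lift.

For the second claim, fix an $n$-simplex $y$ of $\cN_q(U)$. It suffices to show that the semi-simplicial set of $n$-simplices of $E_{\bullet,q}$ over $y$ is contractible. Finitely many of its elements agree on a bicollar of the first cut $M$ of $y$. For small $\eps$, the parallel cut $M\times\{-\eps\}$, with level just below that of $M$, can be inserted into all of them. So every finite subcomplex, including the empty one, extends to a cone.
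\end{proof}

\begin{definition}
Let $x$ be a vertex of $\cN_p(X)$. Consider families $W$ over $P$ with cuts $M_0<\dots<M_p$ which represent the constant chain $P\times x$, and for which
\[
K=W_{[M_0,M_p]}\cup\big(W_{\geq M_p}\cap\ell^{-1}Z\big)
\]
is compact. Let $G(x)(P)$ be the set of germs along $K$ of such families, and let $G(x)$ be the simplicial set $G(x)(\Delta^\bullet)$.
\end{definition}

An element of $T_q(x)$ has a representative with $\ell(W_{\geq M_{p+1}})\subset U$. Forgetting the last $q+1$ cuts and taking the germ along $K$ defines an augmentation $T_\bullet(x)\to G(x)$.

\begin{proposition}\label{germs}
The map $\|T_\bullet(x)\|\to|G(x)|$ is an integral homology equivalence.
\end{proposition}

\begin{proof}
Both $T_q(x)(P)$ and $G(x)(P)$ are contravariant for all affine maps of simplices. The \emph{stalk} of such a functor at $t\in P$ is the colimit of its values on the simplices $P'\subset P$ which are neighborhoods of $t$. We first show that the augmentation has contractible fibers on stalks.

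Let $W$ represent an element of the stalk of $G(x)$ at $t$, and consider finitely many elements $W^1,\dots,W^r$ ($r\geq0$) of the stalk of $T_\bullet(x)$ above it. After shrinking $P$ and $W$, we may assume that $W$ is an open subset of each $W^i$, lying below the cut $M_{p+1}$ of $W^i$. Choose a product chart $P\times O\subset W$ around $K_t$ by (P), and a compact neighborhood $D\subset O$ of $K_t$ as in (T). Since $K$ is compact, we have $K\subset P\times\inte D$ after shrinking $P$ again. Adding $P\times D$ to the lower side of $M_p$ now defines a new cut, in $W$ and in each $W^i$. We give it a level just above that of $M_p$. It lies between $M_p$ and all later cuts, and $\ell$ takes values in $U$ on its upper side. Inserting this cut extends any finite subcomplex of the fiber to a cone, as required.

It follows that each homology group $\cH(P)$ of the complex
\[
\dots\to\ZZ T_1(x)(P)\to\ZZ T_0(x)(P)\to\ZZ G(x)(P)\to0
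\]
is a functor of $P$ with vanishing stalks. By the spectral sequence of a double complex, it remains to show that the chain complex $\cH(\Delta^\bullet)$ is acyclic. This is the small simplices argument. Barycentric subdivision and its chain homotopy to the identity are given by universal linear combinations of affine maps of simplices, so they act on $\cH(\Delta^\bullet)$. An element of $\cH(\Delta^n)$ vanishes near every point of $\Delta^n$, so by Lebesgue's lemma it is annihilated by an iterated subdivision. Thus every cycle is a boundary.
\end{proof}

\subsection{Erasing cobordisms}
The next result is the hypothesis of Theorem~B, in its homological form.

\begin{proposition}\label{erasing}
Suppose that $U$ meets every path component of $X$. Then every map $G(x)\to G(d_ix)$ given by forgetting a cut is an integral homology equivalence.
\end{proposition}

\begin{proof}
We call vertices of $\cN_0(X)$ \emph{objects} and vertices of $\cN_1(X)$ \emph{cobordisms}. If $M$ is the last object of $x$, then $G(x)\to G(M)$ is a homotopy equivalence, because gluing on $x$ is an inverse up to labels. Labels and levels do not affect $H_*G(M)$, and we disregard them in this proof. Gluing on a cobordism $C$ from $M$ to $M'$ induces a map
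\[
C^*\colon H_*G(M')\to H_*G(M),
\]
and these maps are compatible with composition. On homology, $G(x)\to G(d_ix)$ is the identity for $i<p$, and for $i=p$ it is $C^*$, where $C$ is the last cobordism of $x$. So we must show that every $C^*$ is invertible. Write $C^\circ$ for the open part of $C$ strictly between its two cuts.

\emph{Step 1: erasing a small piece.} Let $O\subset C^\circ$ be an open set on which $\ell$ is null-homotopic, and let $D\subset O$ be compact with bicollared frontier, as in (T). Then $C\setminus\inte D$ is again a cobordism from $M$ to $M'$, in which the frontier of $D$ has become free boundary. We claim that $(C\setminus\inte D)^*=C^*$.

By hypothesis, $\ell|_O$ is homotopic to a constant map with value in $U$. Cover this homotopy by a deformation of structures, and damp it by a function which has compact support in $O$ and equals $1$ on $D$. This deforms the structures of both cobordisms relative to their ends, so it changes both gluing maps only by homotopies. We may therefore assume that $\ell(D)\subset U$. But then, after gluing, $P\times D$ is disjoint from the set $K$ along which germs are taken, and the two gluing maps are equal.

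\emph{Step 2: erasing a compact set.} Let $L\subset O\subset C^\circ$, with $L$ compact and $O$ open. Write $L=L_1\cup\dots\cup L_r$, where each $L_j$ is compact and lies in a contractible chart $O_j\subset O$. Starting from $C_0=C$, use (T) to choose a neighborhood $D_j$ of $L_j\cap C_{j-1}$ in the manifold $O_j\cap C_{j-1}$, and let $C_j$ be $C_{j-1}$ with the interior of $D_j$ removed. Then $C_r$ is a closed subset of $C$ which misses $L$, and $C_r^*=C^*$ by Step~1. The whole construction takes place in $O$.

\emph{Step 3: the map $C^*$ depends only on $M$ and $M'$.} Two cobordisms $C$ and $C'$ from $M$ to $M'$ have the same germs at their ends. So for small $\eps$ both contain
\[
L=(M\times\{\eps\})\sqcup(M'\times\{-\eps\})\ \subset\ O=(M\times(0,2\eps))\sqcup(M'\times(-2\eps,0)).
\]
Erase $L$ from both by Step~2, making the same choices in $O$. Since $L$ separates the two ends from the middle, the results have the form $C''\sqcup J$ and $C''\sqcup J'$. Here $C''$ contains the ends and is common to both, while $J$ and $J'$ are compact. Step~2 with $L=O=J$, and with $L=O=J'$, erases these as well. Hence $C^*=(C'')^*=(C')^*$.

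\emph{Step 4: invertibility.} Consider the thin cobordisms $C_\eps=M\times[0,\eps]$ in a representative of the germ $M$. By the definition of germs, $G(M)$ is the filtered colimit of the $G(C_\eps)$ as $\eps\to0$. So every class in $H_*G(M)$ has the form $C_\eps^*z$. If $C$ is a cobordism from $M$ to itself, then $C^*C_\eps^*z=C_\eps^*z$ by Step~3, and so $C^*$ is the identity. Finally, there is a cobordism from any object $M$ to any object $M'$, namely
\begin{equation}\label{stubs}
(M\times[0,\eps])\sqcup(M'\times[-\eps,0]),
\end{equation}
with $M\times\{\eps\}$ and $M'\times\{-\eps\}$ as free boundary. Thus for every $C$ there is a cobordism in the opposite direction, and it induces an inverse of $C^*$.
\end{proof}

To conclude we use the following theorem of McDuff and Segal \cite[Proposition 4]{MS}, in the form of \cite[Theorem 6.5]{ERW}. \emph{Let $f_\bullet$ be a map of semi-simplicial spaces such that all face maps induce integral homology equivalences from the homotopy fibers of $f_p$ to those of $f_{p-1}$. Then each homotopy fiber of $f_0$ maps by an integral homology equivalence to the corresponding homotopy fiber of $\|f_\bullet\|$.}

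\begin{theorem}\label{excision}
For every $d\geq0$, the functor $\xi\mapsto\BCobSp(\xi)$ on $\Bun$ is excisive.
\end{theorem}

\begin{proof}
The functor is homotopy invariant by Proposition~\ref{model}, and we check the conditions of Proposition~\ref{criterion}. Condition (a) is \eqref{segal}. Condition (b) holds because the image in $X$ of a bundle of cobordisms over $\Delta^n$ is compact.

For (c), note that $U$ meets every path component of $X$. Consider the maps $f_p\colon\|E_{p,\bullet}\|\to|\cN_p(X)|$. Realization over a fixed base commutes with homotopy fibers, so by Proposition~\ref{resolution} the homotopy fiber of $f_p$ at a vertex $x$ is $\|T_\bullet(x)\|$. By Propositions~\ref{germs} and~\ref{erasing}, the theorem of McDuff and Segal applies to $f_\bullet$. At the empty object $\varnothing$ we obtain homology equivalences
\[
|G(\varnothing)|\longleftarrow\|T_\bullet(\varnothing)\|\longrightarrow\hofib_\varnothing\big(\|E_{\bullet,\bullet}\|\to\|\cN_\bullet(X)\|\big).
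\]
The join maps $\Delta^p\times\Delta^q\times[0,1]\to\Delta^{p+q+1}$ give a homotopy from $\|f_\bullet\|$ to the composite $\|E_{\bullet,\bullet}\|\to\|\cN_\bullet(U)\|\to\|\cN_\bullet(X)\|$. By Propositions~\ref{resolution} and~\ref{model}, we therefore have an isomorphism
\[
H_*G(\varnothing)\cong H_*\hofib_\varnothing\big(\BCob(U)\to\BCob(X)\big),
\]
which is natural for inclusions of pairs $(X,U)$. The same applies to the pair $(V,U\cap V)$. The two pairs have the \emph{same} simplicial set $G(\varnothing)$, because it consists of germs along $\ell^{-1}Z$ and $V$ is a neighborhood of $Z=V\setminus(U\cap V)$.

Hence the map in (c) becomes a homology equivalence after applying $\Omega^\infty$. The components of an infinite loop space are simple, so it becomes a weak equivalence. Finally, the classifying spaces are connected, since \eqref{stubs} joins each object to the empty object at any higher level. So the four spectra in (c) have no homotopy in degrees $\leq0$, and the two homotopy fibers are connective. The map between them is therefore a weak equivalence of spectra.
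\end{proof}

\subsection{The index theorem}
Let $\mathbf A$ denote bivariant $A$-theory \cite[Section 3]{RS14}, and let
\[
\tau\colon\Omega\BCobSp\to\mathbf A
\]
be the bivariant transformation defined in \cite[Subsection 3.2]{RS20}, which sends a string of cobordisms to the filtered space formed by their union. We use no property of $\tau$ other than its naturality. The standing assumptions of Section~2 hold for $\mathbf A$ by \cite[Section 3]{RS14}. They hold for $\BCobSp$ by Proposition~\ref{model}, and because the use of families over $B\times\Delta^\bullet$ makes pullback preserve homotopies (compare \cite[Section 2]{RS17}).

\begin{theorem}[Raptis--Steimle]\label{main}
Let $d\geq0$. In the homotopy category of spectrum-valued bivariant theories, exactly one morphism $\tau^\%$ makes the following diagram commute:
\[
\xymatrix{
\Omega\BCobSp\ar[rr]^{\tau}\ar[d]_{\nabla} && \mathbf A\ar[d]^{\nabla_{\mathbf A}}\\
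\Omega\BCobSp^{\&}\ar@{-->}[r]^{\tau^{\%}} & (\overline{\mathbf A}^{\%})^{\&}\ar[r]^-{\alpha_{\overline{\mathbf A}}^{\&}} & \mathbf A^{\&}.
}
\]
\end{theorem}

\begin{proof}
Looping preserves homotopy colimits of spectra, so the covariant part of $\Omega\BCobSp$ is excisive by Theorem~\ref{excision}. By Proposition~\ref{formal} with $F=\overline{\mathbf A}$, the morphism $\nabla_{\mathbf A}\circ\tau$ has exactly one preimage $\tau^\%$.
\end{proof}

The theorem of \cite{DWW} follows as in \cite{RS20}.

\begin{corollary}[Dwyer--Weiss--Williams]
The parametrized $A$-theory characteristic $\chi(\pi)$ of a bundle $\pi\colon E\to B$ of compact topological $d$-manifolds over a CW complex lifts, up to homotopy, along the fiberwise assembly map.
\end{corollary}

\begin{proof}
Let $\theta=(B,\pi,\xi)$, where $\xi$ is the vertical tangent bundle. With all of its boundary declared free, and after a choice of embedding, $E$ is an endomorphism of the empty object. It defines a class $[\pi]\in\pi_0\Omega\BCobSp(\theta)$, and $\nabla_{\mathbf A}\tau[\pi]$ is $\chi(\pi)$ by the definition of $\tau$ and \cite[Section 4]{RS14}. The required lift is $\tau^\%\nabla[\pi]$.
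\end{proof}

\end{document}
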